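\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hilb}{Hilb}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\p}{\mathfrak{p}}
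\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}

\title{Positroids, gammoids, and the shifted Speyer invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g_\M(t)$ be Speyer's polynomial of a connected matroid, and put $h_\M(s)=g_\M(s-1)/(s-1)$. Ferroni proved that $h_\M$ has non-negative coefficients for Schubert matroids. He conjectured the same whenever the base polytope can be subdivided into series-parallel pieces, and asked about positroids and transversal matroids. We settle these three problems. For a positroid, $h_\M$ is the $h$-polynomial of an explicit normal Cohen--Macaulay domain, generated by a tangent space of the positroid variety. For a transversal matroid, it is the interior polynomial of a polymatroid. The conjecture itself is false, and fails for a gammoid of rank $4$ on $22$ elements.
\end{abstract}

\maketitle

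\section{Introduction}

\subsection{Overview}

Subdivisions of a matroid base polytope into smaller base polytopes encode tropical linear spaces and degenerations of torus orbits in Grassmannians \cite{Spe08,Spe09}. A distinguished role is played by the \emph{series-parallel} matroids: a single loop, a single coloop, and the matroids obtained from $\U_{1,2}$ by series and parallel extensions. Call a subdivision \emph{series-parallel} if each of its cells is the base polytope of a direct sum of such matroids. Speyer discovered that all series-parallel subdivisions of a base polytope $\Pol(\M)$ have the same number of interior cells in each dimension. If $\M$ is connected on $n\geq 2$ elements, then
\[
g_\M(t)=\sum_{Q\text{ interior cell}}t^{\,n-\dim Q}.
\]
Here $g_\M$ is an invariant that he defined through the $K$-theory of the Grassmannian \cite{Spe09}, and that Fink and Speyer extended to all matroids \cite{FS12}.

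Much of the work on $g_\M$ concerns Speyer's conjecture that its coefficients are always non-negative. This was proved for matroids representable in characteristic zero \cite{Spe09}, for sparse paving matroids \cite{FSch24}, and recently for paving and split matroids \cite{Wan26,GX26}. The coefficient of $t^{\rk(\M)}$, studied in \cite{FSS24}, is non-negative for every matroid \cite{BF24,EFL25}.

Our subject is a stronger kind of positivity, found by Ferroni \cite{Fer23}. For a connected matroid on at least two elements, define
\[
h_\M(s):=\frac{g_\M(s-1)}{s-1}.
\]
This is the substitution that turns the face numbers of a simple polytope into its $h$-vector. By counting Delannoy paths, Ferroni showed that $h_\M$ has non-negative coefficients when $\M$ is a Schubert matroid, and he compared this with the behaviour of Cohen--Macaulay complexes. The property fails in general: the Fano matroid has $h_\M(s)=1-s+3s^2$. He proposed that a series-parallel subdivision is enough to guarantee it.

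\begin{conjecture}[{\cite[Section~4]{Fer23}}]\label{conj}
If a connected matroid $\M$ admits a series-parallel subdivision, then $h_\M$ has non-negative coefficients.
\end{conjecture}

He singled out positroids as a difficult test case, and also asked about transversal and cotransversal matroids. The required subdivisions exist for these classes; see \cite[Section~4.4]{FMP26}. We know of no positivity result for them beyond Schubert matroids and the extension to lattice path matroids indicated in \cite{Fer23}. In other directions, Panzer \cite{Pan25} found a formula for the linear coefficient of $h_\M$ and showed that it vanishes for graphs. An analogue of Conjecture~\ref{conj} for Ehrhart polynomials, posed in \cite{FMP26}, was disproved in \cite{LS26}.

\subsection{Main results}

Our first theorem shows that for positroids there is an actual Cohen--Macaulay ring behind the positivity. Let $L\subseteq\R^E$ be a linear subspace. Write $x_e$ and $y_e$, for $e\in E$, for the coordinate functions on $L$ and on $L^\perp$. Let $R(L)_k$ be the space of forms of bidegree $(k,k)$ on $L\times L^\perp$ that vanish to order at least $k$ along each of the subspaces
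\[
\{x_e=0\text{ for }e\in T,\quad y_e=0\text{ for }e\notin T\},\qquad T\subseteq E.
\]
Then $R(L):=\bigoplus_{k\geq0}R(L)_k$ is a graded ring.

\begin{theorem}\label{thm:positroid}
Let $L$ be a point of the totally non-negative Grassmannian whose matroid $\M$ is connected on $n\geq2$ elements. Then $R(L)$ is a normal Cohen--Macaulay domain of dimension $n-1$, generated in degree one, and
\[
\sum_{k\geq0}\dim R(L)_k\,s^k=\frac{h_\M(s)}{(1-s)^{n-1}}.
\]
In particular, $h_\M$ has non-negative coefficients for every connected positroid.
\end{theorem}

The space $R(L)_1$ is the tangent space at $L$ of the positroid variety $\Pi_\M$. The theorem therefore gives more than non-negativity.

\begin{corollary}\label{cor:positroid}
Let $\M$ be a connected positroid on $n\geq2$ elements.
\begin{enumerate}
\item[(i)] The linear coefficient of $h_\M$ is $\dim\Pi_\M-n+1$. There is a set of monomials in this many variables, closed under taking divisors, whose generating function by degree is $h_\M$.
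\item[(ii)] If $\N$ is a connected minor of $\M$ on at least two elements, then $h_\N\preceq h_\M$ coefficient-wise.
\end{enumerate}
\end{corollary}

For transversal matroids we obtain a counting formula. Let $A_1,\dots,A_r\subseteq E$ present a connected transversal matroid of rank $r$ on $n\geq 2$ elements. Put $A_I=\bigcup_{a\in I}A_a$, and let $\mathcal H$ be the set of vectors $b\in\Z_{\geq0}^r$ with
\[
\sum_{a=1}^r b_a=n-r-1,\qquad \sum_{a\in I}b_a\leq|A_I|-|I|-1\quad\text{for }\varnothing\neq I\subseteq[r].
\]
Call an index $a$ \emph{inactive} for $b\in\mathcal H$ if $b-\e_a+\e_{a'}\in\mathcal H$ for some $a'<a$. Let $\iota(b)$ be the number of inactive indices.

\begin{theorem}\label{thm:transversal}
If $\M$ is this transversal matroid or its dual, then
\[
h_\M(s)=\sum_{b\in\mathcal H}s^{\iota(b)}.
\]
\end{theorem}

The right-hand side is K\'alm\'an's interior polynomial \cite{Kal13} of the polymatroid with bases $\mathcal H$.

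A \emph{gammoid} is a contraction of a transversal matroid. Gammoids include all positroids \cite{CH24} and all transversal and cotransversal matroids, so one might expect a common generalization of the two theorems to this class. There is none.

\begin{theorem}\label{thm:counter}
Every gammoid admits a series-parallel subdivision. There is a connected gammoid $\M$ of rank $4$ on $22$ elements with
\[
h_\M(s)=1-4s+408s^2+680s^3.
\]
Hence Conjecture~\ref{conj} is false.
\end{theorem}

Thus the positivity for positroids does not follow from the existence of subdivisions, and our proof does not use them. It is an induction over a family of ideals of $R(L)$, in the spirit of the principal radical systems of Hochster and Eagon \cite{HE71}. The inductive step removes a bridge, a standard operation on the totally non-negative Grassmannian \cite{Pos06,Lam16}. The subspaces that define $R(L)$ appear in the work of Denham and Steiner \cite{DS22} on the ideal $(x_ey_e:e\in E)$. Other Cohen--Macaulay algebras were used in \cite{EL23,EFL25} to control the coefficient of $t^{\rk(\M)}$ in $g_\M$. Theorem~\ref{thm:transversal} rests on the subdivisions of Fink and Rinc\'on \cite{FR15} and on a lattice point formula of Postnikov \cite{Pos09}.

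Two problems from \cite{Fer23} are not solved here. We do not characterize the matroids with a series-parallel subdivision. For positroids, our interpretation of $h_\M$ is algebraic, and we do not give a statistic on bases.

\subsection{Outline}

Section~\ref{sec:prelim} collects the facts that we quote. In Section~\ref{sec:chains} we attach variants of $h_\M$ to chains of facets of a positroid polytope and prove an identity between them. In Section~\ref{sec:ring} we realize these variants as Hilbert series, and prove Theorem~\ref{thm:positroid} (as part of Theorem~\ref{thm:strong}) and Corollary~\ref{cor:positroid}. Section~\ref{sec:transversal} is independent of the previous two, and contains the proofs of Theorems~\ref{thm:transversal} and~\ref{thm:counter}.

\section{Preliminaries}\label{sec:prelim}

We follow Oxley \cite{Oxl11} for matroid terminology. A matroid on one element counts as connected. The variables $s$ and $t$ are always related by $s=t+1$.

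\subsection{Base polytopes}

Let $\M$ be a matroid on a set $E$ of size $n$. For $T\subseteq E$ write $\e_T=\sum_{e\in T}\e_e$, and for $z\in\R^E$ write $z(T)=\sum_{e\in T}z_e$. The base polytope $\Pol(\M)$ is cut out by $z(T)\leq\rk(T)$ for $T\subseteq E$, with equality for $T=E$. Its dimension is $n$ minus the number of connected components of $\M$. We write $P^\circ$ for the relative interior of a polytope $P$, and $[X]$ for the indicator function of a set $X$.

A set $T$ is \emph{tight} at a basis $B$ if $|B\cap T|=\rk(T)$. For a chain $\C=\{Z_1\subsetneq\dots\subsetneq Z_\ell\}$ of non-empty proper subsets of $E$, the bases at which all the $Z_a$ are tight are the bases of
\[
\M_\C:=\bigoplus_{a=0}^{\ell}(\M|Z_{a+1})/Z_a,\qquad Z_0=\varnothing,\quad Z_{\ell+1}=E.
\]
So $\Pol(\M_\C)$ is a face of $\Pol(\M)$.

If $\M$ is connected, the facets of $\Pol(\M)$ correspond bijectively to the non-empty proper sets $Z$ for which both $\M|Z$ and $\M/Z$ are connected; see \cite{FSt05}. We call these the \emph{facet sets}. A facet set is \emph{trivial} if it has size $1$ or $n-1$, in which case its inequality is $z_e\leq1$ or $z_e\geq0$.

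\subsection{The $g$-polynomial}

We use the following properties; see \cite{Spe09,FS12,DF10} and \cite[Sections~1 and~2]{Fer23}.
\begin{enumerate}
\item[(G1)] If $\sum_a c_a[\Pol(\M_a)^\circ]=0$, then $\sum_ac_a\,g_{\M_a}=0$.
\item[(G2)] The $g$-polynomial is multiplicative on direct sums and invariant under duality.
\item[(G3)] For connected matroids on at least two elements, $g$ is invariant under series and parallel extension, and a $2$-sum of $\M_1$ and $\M_2$ has $g$-polynomial $g_{\M_1}g_{\M_2}/t$. Also $g_{\U_{1,2}}=t$.
\item[(G4)] If $\M$ is connected on at least two elements, then $g_\M=t\,h_\M(s)$ and $h_\M(1)=\beta(\M)>0$.
\end{enumerate}
It is convenient to put $h_\M=1$ when $\M$ has a single element.

\subsection{Positroids}

A subspace $L\subseteq\R^E$ determines a matroid $\M$, whose bases index the non-zero Pl\"ucker coordinates of $L$. The minors $\M|Z$ and $\M/Z$ are the matroids of the projection $L|Z\subseteq\R^Z$ and of $L/Z:=L\cap\R^{E\setminus Z}$.

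Let $E$ be cyclically ordered, and cut the cycle to get a linear order. We call $L$ \emph{positive} if its Pl\"ucker coordinates become non-negative after rescaling the coordinates of $\R^E$ by non-zero numbers. This does not depend on where the cycle is cut, and it is inherited by $L|Z$ and $L/Z$ with the induced cyclic orders. A \emph{positroid} is the matroid of a positive subspace. Every facet set of a connected positroid is a cyclic interval. For these facts see \cite[Sections~3 and~5]{ARW16}.

\subsection{Graded rings}

We write $\Hilb$ for Hilbert series in the variable $s$, and refer to \cite{BH98} for depth. We need three standard facts about finitely generated graded modules. Depth is additive under tensor products over the base field. An extension of two modules of depth at least $d$ has depth at least $d$. The kernel of a surjection from a module of depth at least $d$ to a module of depth at least $d-1$ has depth at least $d$.

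\section{Chains of facets and Speyer's invariant}\label{sec:three}\label{sec:chains}

In this section $\M$ is a connected positroid on $n\geq2$ elements, and $i,j$ are neighbours in the cyclic order, in either direction. Let $\F_{ij}$ be the family of facet sets that contain $i$ but not $j$, and let $\F'_{ij}$ consist of its non-trivial members. The only possible trivial members are $\{i\}$ and $E\setminus\{j\}$.

\subsection{The facets separating two neighbours}

\begin{lemma}\label{lem:chain}
The family $\F_{ij}$ is a non-empty chain, and it has the following properties.
\begin{enumerate}
\item[(i)] If $Z\subsetneq Z'$ lie in $\F_{ij}$, then $(\M|Z')/Z$ is connected and has at least two elements.
\item[(ii)] If $\C\subseteq\F_{ij}$, then the facets containing $\Pol(\M_\C)$ are exactly those indexed by $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The members of $\F_{ij}$ are intervals that start at $i$ and extend away from $j$, so they form a chain. It is non-empty because a line in the direction $\e_i-\e_j$ through an interior point must leave $\Pol(\M)$.

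(i) Suppose that $Z'\setminus Z=C\sqcup C'$, where $C$ and $C'$ are non-empty separators of $(\M|Z')/Z$. This means that
\[
\rk(Z')=\rk(Z\cup C)+\rk(Z\cup C')-\rk(Z).
\]
Suppose that $\M|(Z\cup C)$ is disconnected. Since $\M|Z$ is connected, there is then a non-empty separator $D\subseteq C$ of $\M|(Z\cup C)$. Submodularity gives
\[
\rk(Z')=\rk(D)+\rk((Z\cup C)\setminus D)+\rk(Z\cup C')-\rk(Z)\geq\rk(D)+\rk(Z'\setminus D),
\]
which contradicts the connectedness of $\M|Z'$. So $\M|(Z\cup C)$ is connected. The same argument in the dual matroid shows that $\M/(Z\cup C)$ is connected. Hence $Z\cup C\in\F_{ij}$, and likewise $Z\cup C'\in\F_{ij}$. These two sets are incomparable, a contradiction.

If $Z'\setminus Z$ were a single element, it would be a coloop of $\M|Z'$ or a loop of $\M/Z$. Both matroids are connected on at least two elements, so this is impossible.

(ii) By (i), the face $\Pol(\M_\C)$ has codimension $|\C|$. Its tangent cone, modulo the lineality space, therefore has the slacks $\rk(Z)-z(Z)$ for $Z\in\C$ as coordinates, and it lies in the non-negative orthant. It contains every coordinate ray, because each subfamily $\C\setminus\{Z\}$ defines a face of codimension $|\C|-1$. So the cone is the orthant.
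\end{proof}

\begin{definition}
A \emph{marking} of $\M$ is a subset $\V$ of $\F_{ij}$, for some neighbours $i,j$. We put
\[
h(\M,\V):=\sum_{\C\subseteq\V}w(\C),\qquad w(\C):=t^{|\C|}\prod_{\N}h_\N(s),
\]
where $\N$ runs over the $|\C|+1$ connected components of $\M_\C$. Thus $h(\M,\varnothing)=h_\M$. A matroid on one element has only the empty marking.
\end{definition}

For $\V\subseteq\F_{ij}$ and $Z\in\F_{ij}\setminus\V$, define
\[
\V|Z:=\{T\in\V:T\subset Z\},\qquad \V/Z:=\{T\setminus Z:T\in\V,\ T\supset Z\}.
\]
The two endpoints of an interval are neighbours in its induced cyclic order. So Lemma~\ref{lem:chain}(i) shows that $\V|Z$ and $\V/Z$ are markings of the connected positroids $\M|Z$ and $\M/Z$. Separating the chains that contain $Z$ from those that do not, we get
\begin{equation}\label{eq:flip}
h(\M,\V)-h(\M,\V\cup\{Z\})=(1-s)\,h(\M|Z,\V|Z)\,h(\M/Z,\V/Z).
\end{equation}

\subsection{Comparing the two sides of the polytope}

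The next identity relates the two chains seen from opposite directions.

\begin{proposition}\label{prop:sides}
We have $h(\M,\F_{ij})=s\cdot h(\M,\F'_{ji})$.
\end{proposition}

\begin{proof}
Put $u=\e_i-\e_j$. Let $\C$ be a non-empty subset of $\F_{ij}$ or of $\F'_{ji}$. Then $i$ and $j$ lie in different components $\N_i$ and $\N_j$ of $\M_\C$. Moreover $i$ is not a loop of $\N_i$, and $j$ is not a coloop of $\N_j$. Consider the convex set
\[
K_\C:=\{z-\lambda u: z\in\Pol(\M_\C),\ 0\leq\lambda\leq\min(z_i,1-z_j)\}.
\]
Its relative interior is given by $z\in\Pol(\M_\C)^\circ$ and $0<\lambda<\min(z_i,1-z_j)$.

We claim that $K_\C$ is the base polytope of a matroid with $g$-polynomial $w(\C)$. Extend $\N_i$ by a new element parallel to $i$, extend $\N_j$ by a new element in series with $j$, and form the $2$-sum along the new elements. Add the other components of $\M_\C$ as direct summands. The bases of the resulting matroid are the bases $B$ of $\M_\C$, together with the sets $(B\setminus\{i\})\cup\{j\}$ where $i\in B$ and $j\notin B$. Their indicator vectors lie in $K_\C$.

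Conversely, write $z\in\Pol(\M_\C)$ as the expected value of $\e_B$ for a random basis $B$. Since $i$ and $j$ lie in different components, we may couple the components so that the event ``$i\in B$ and $j\notin B$'' has probability $\min(z_i,1-z_j)$. Exchanging $i$ for $j$ on a part of this event of probability $\lambda$ gives the point $z-\lambda u$. So $K_\C$ is the base polytope of the matroid we constructed.

By (G3), the two extensions have $g$-polynomials $t\,h_{\N_i}$ and $t\,h_{\N_j}$. This remains true if $\N_i$ or $\N_j$ is a single element, since its extension is then $\U_{1,2}$. The other components have at least two elements by Lemma~\ref{lem:chain}(i). Now (G2) and (G3) give the $g$-polynomial $t^{-1}\prod_\N(t\,h_\N)=w(\C)$, as claimed.

Next consider a line in the direction $u$ that meets $\Pol(\M)^\circ$. It meets $\Pol(\M)$ in a segment with an upper and a lower endpoint. A boundary point is such an upper endpoint if and only if all the facets containing it belong to $\F_{ij}$. By Lemma~\ref{lem:chain}(ii), the upper endpoints form the disjoint union of the sets $\Pol(\M_\C)^\circ$ with $\varnothing\neq\C\subseteq\F_{ij}$. In the same way, the lower endpoints that satisfy $z_i>0$ and $z_j<1$ form the disjoint union of the sets $\Pol(\M_\C)^\circ$ with $\varnothing\neq\C\subseteq\F'_{ji}$.

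On each such line, take the open segment that runs from the upper endpoint down to the first point with $z_i=0$ or $z_j=1$. Splitting it at the lower endpoint gives
\[
\sum_{\varnothing\neq\C\subseteq\F_{ij}}[K_\C^\circ]=[\Pol(\M)^\circ]+\sum_{\varnothing\neq\C\subseteq\F'_{ji}}\Big([\Pol(\M_\C)^\circ]+[K_\C^\circ]\Big).
\]
For $\C\subseteq\F'_{ji}$, every component of $\M_\C$ has at least two elements, so $g_{\M_\C}=t\,w(\C)$. Applying (G1), we obtain
\[
h(\M,\F_{ij})-h_\M=t\,h(\M,\F'_{ji})+h(\M,\F'_{ji})-h_\M.\qedhere
\]
\end{proof}

\begin{example}
When $\F'_{ji}$ is empty, the proposition says that $t\,h_\M=\sum_{\varnothing\neq\C\subseteq\F_{ij}}w(\C)$. For a uniform matroid with $2\leq r\leq n-2$, this is the Delannoy recursion
\[
h_{\U_{r,n}}=h_{\U_{r-1,n-1}}+h_{\U_{r,n-1}}+t\,h_{\U_{r-1,n-2}}.
\]
For the whirl of rank $3$ with lines $123$, $345$ and $561$, we have $\F'_{21}=\varnothing$ and $\F_{12}=\{1,\,561,\,34561\}$. All the minors involved are series-parallel, so $h_\M=3+3t+t^2=1+s+s^2$.
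\end{example}

This recursion is positive in $t$ but not in $s$. We will remove the cancellation by interpreting \eqref{eq:flip} as an exact sequence.

\section{A Cohen--Macaulay ring for positroids}\label{sec:ring}

\subsection{The ring and its ideals}

Let $L\subseteq\R^E$ be any subspace, with matroid $\M$. Let $A(L)$ be the ring of polynomial functions on $L\times L^\perp$, and let $A(L)_k$ be its part of bidegree $(k,k)$. For $T\subseteq E$ put
\[
\p_T:=(x_e:e\in T)+(y_e:e\notin T).
\]
For non-zero $f\in A(L)_k$ define $v_T(f):=\max\{d:f\in\p_T^d\}-k$, and put $v_T(0)=\infty$. Since $\p_T$ is generated by linear forms, $v_T(ff')=v_T(f)+v_T(f')$. In this notation,
\[
R(L)_k=\{f\in A(L)_k:v_T(f)\geq0\text{ for all }T\subseteq E\}.
\]
For a family $\V$ of subsets of $E$, let $R(L,\V)$ be the graded ideal of $R(L)$ defined by the further conditions $v_T(f)\geq1$ for $T\in\V$. Rescaling the coordinates of $\R^E$ does not change any of these objects, up to isomorphism. If $|E|=1$, then $R(L)=\R$.

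For each basis $B$, the ring $A(L)$ is the polynomial ring in the variables $x_b$ for $b\in B$ and $y_c$ for $c\notin B$. Give the monomial $x^\alpha y^\gamma$ the \emph{weight} $m=\alpha-\gamma\in\Z^E$. Monomials in $A(L)_k$ have $m(E)=0$.

Suppose that $T$ is tight at $B$. Then $B\cap T$ spans $T$ in $\M$, and $E\setminus(B\cup T)$ spans $E\setminus T$ in $\M^*$. So $\p_T$ is generated by the variables $x_b$ with $b\in B\cap T$ and $y_c$ with $c\notin B\cup T$. It follows that
\begin{equation}\label{eq:weights}
v_T(f)=\min\{m(T):m\text{ is the weight of a monomial of }f\}.
\end{equation}
Every set is tight at some basis. Thus $R(L)$ is an intersection of saturated semigroup rings, one for each basis. In particular, $R(L)$ is a normal domain.

\begin{lemma}\label{lem:orders}
Let $\M$ be a connected positroid on $n\geq2$ elements, let $i,j$ be neighbours, and let $0\neq f\in A(L)_k$.
\begin{enumerate}
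\item[(i)] The numbers $v_{\{e\}}(f)$ and $v_{E\setminus\{e\}}(f)$ are the multiplicities of $x_e$ and $y_e$ as factors of $f$.
\item[(ii)] If $Z$ is a non-trivial facet set, then $v_Z(x_iy_j)$ is $1$ for $Z\in\F_{ij}$, is $-1$ for $Z\in\F_{ji}$, and is $0$ otherwise.
\item[(iii)] If $v_Z(f)\geq0$ for all non-trivial facet sets $Z$, then $f\in R(L)$.
\item[(iv)] If $f\in R(L,\F_{ij})$, then $f$ is divisible by $x_iy_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:weights}, applied to a basis that contains $e$ and to a basis that avoids $e$.

For (ii), note that $\M/Z$ has no loops and $\M|Z$ has no coloops. Hence $x_i\in\p_Z$ if and only if $i\in Z$, and $y_j\in\p_Z$ if and only if $j\notin Z$.

Now let $T\subseteq E$. The vector $\e_T$ lies in the normal cone of the face on which $T$ is tight. So
\[
\e_T=\mu\,\e_E+\sum_Z\lambda_Z\,\e_Z,\qquad\lambda_Z\geq0,
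\]
where $Z$ runs over the facet sets that are tight on this face. Applying \eqref{eq:weights} at a vertex of the face gives $v_T(f)\geq\sum_Z\lambda_Zv_Z(f)$. Together with (i), this proves (iii).

If $i\in T$ and $j\notin T$, then pairing with $\e_i-\e_j$ shows that $\lambda_Z>0$ for some $Z\in\F_{ij}$. So $v_T(f)>0$ for $f\in R(L,\F_{ij})$. Taking $T=\{i\}$ and $T=E\setminus\{j\}$, we deduce (iv) from (i).
\end{proof}

This gives the algebraic counterpart of Proposition~\ref{prop:sides}.

\begin{proposition}\label{prop:divide}
In the setting of Lemma~\ref{lem:orders}, we have $R(L,\F_{ij})=x_iy_j\cdot R(L,\F'_{ji})$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:orders}(iv), it is enough to decide which forms $f=x_iy_jf'$ lie in $R(L,\F_{ij})$. By (i), the conditions at trivial facet sets hold automatically. By (ii), the conditions on $f$ at non-trivial facet sets are equivalent to $v_Z(f')\geq1$ for $Z\in\F'_{ji}$ and $v_Z(f')\geq0$ for the other such $Z$. Now apply (iii) to $f$ and $f'$.
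\end{proof}

\subsection{Restriction to a face}

Let $L$ be arbitrary again, and let $Z$ be a non-empty proper subset of $E$. The associated graded ring of $A(L)$ for the $\p_Z$-adic filtration is
\[
A(L|Z)\otimes A(L/Z).
\]
Here the generators $x_e$ for $e\in Z$ and $y_e$ for $e\notin Z$ are taken modulo $\p_Z^2$, the other coordinate functions are taken modulo $\p_Z$, and each one is identified with the coordinate function of the same name. To see this, note that the span of the $x_e$ with $e\in Z$ is the dual of $L|Z$, and that the quotient of $L^*$ by this span is the dual of $L/Z$. The same holds for the $y_e$, because $L^\perp|(E\setminus Z)=(L/Z)^\perp$ and $L^\perp/(E\setminus Z)=(L|Z)^\perp$.

For $f\in R(L)_k$, let $\rho_Z(f)$ be the class of $f$ in $\p_Z^k/\p_Z^{k+1}$. In the coordinates of any basis at which $Z$ is tight, $\rho_Z$ keeps the terms of $f$ with $m(Z)=0$ and discards the others.

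\begin{lemma}\label{lem:restrict}
The map $\rho_Z$ is a homomorphism of graded rings $R(L)\to R(L|Z)\otimes R(L/Z)$. It is an isomorphism if $L=L|Z\oplus L/Z$. If $\V\cup\{Z\}$ is a chain and $Z\notin\V$, then $\rho_Z$ induces an exact sequence
\begin{equation}\label{eq:left}
0\longrightarrow R(L,\V\cup\{Z\})\longrightarrow R(L,\V)\longrightarrow Q(\V,Z):=R(L|Z,\V|Z)\otimes R(L/Z,\V/Z).
\end{equation}
\end{lemma}

\begin{proof}
Multiplicativity and the description of the kernel are immediate. Let $f\in R(L)_k$. A monomial with $m(Z)=m(E)=0$ lies in some $A(L|Z)_d\otimes A(L/Z)_{k-d}$, so $\rho_Z(f)$ lies in the sum of these spaces.

For $T\subseteq Z$, choose a basis at which both $T$ and $Z$ are tight. By \eqref{eq:weights}, the element $\rho_Z(f)$ is a sum of tensors $f_1\otimes f_2$ with $v_T(f_1)\geq v_T(f)$. In the same way, for $T\supseteq Z$ it is a sum of tensors with $v_{T\setminus Z}(f_2)\geq v_T(f)$. Tensor products of vector spaces commute with intersections of subspaces. Hence $\rho_Z(f)\in R(L|Z)\otimes R(L/Z)$, and $\rho_Z$ maps $R(L,\V)$ into $Q(\V,Z)$.

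Finally, let $L=L|Z\oplus L/Z$. Then $A(L)=A(L|Z)\otimes A(L/Z)$, and $Z$ and $E\setminus Z$ are tight at every basis. So all monomials of an element of $R(L)$ have $m(Z)=0$, and $\rho_Z$ is the inclusion map. It is surjective because $v_T(f_1\otimes f_2)=v_{T\cap Z}(f_1)+v_{T\setminus Z}(f_2)$.
\end{proof}

\subsection{Removing a bridge}

The main difficulty is to show that the last map in \eqref{eq:left} is surjective. For one pair of neighbours, we will inherit this from a positroid with fewer bases. The construction of $L'$ below is the usual removal of a bridge \cite[Section~7]{Lam16}.

\begin{lemma}\label{lem:bridge}
Let $L$ be positive, with connected matroid $\M$ on $n\geq2$ elements. There are neighbours $i,j$ with $\F'_{ji}=\varnothing$, a positive subspace $L'\subseteq\R^E$ whose matroid has fewer bases than $\M$, and an identification $A(L')=A(L)$, with the following properties.
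\begin{enumerate}
\item[(i)] $R(L')\subseteq R(L)$.
\item[(ii)] For each $Z\in\F_{ij}$, we have $L'|Z=L|Z$ and $L'/Z=L/Z$, and $v_Z$ and $\rho_Z$ are the same for $L'$ as for $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Label $E$ cyclically by the integers modulo $n$. For $a\in\Z$, let $\pi(a)$ be the least integer $b>a$ such that $a$ lies in the closure of $\{a+1,\dots,b\}$. Since $\pi(a+n)=\pi(a)+n$, there is some $i$ with $\pi(i)<\pi(i+1)$. Put $j=i+1$.

A member of $\F'_{ji}$ would be an interval $Z=\{j,\dots,b\}$ such that $j$ is not a coloop of $\M|Z$ and $i$ is not a loop of $\M/Z$. This would give $\pi(j)\leq b<\pi(i)$. Hence $\F'_{ji}=\varnothing$.

Let $B$ be a basis with $i\in B$ and $j\notin B$; one exists because $\M$ is connected. Put $\bar B=(B\smallsetminus\{i\})\cup\{j\}$. Passing from $B$ to $\bar B$ increases $z(Z)$ only for the facet sets in $\F_{ji}$, and these are trivial. So $\e_{\bar B}$ satisfies all the facet inequalities, and $\bar B$ is a basis.

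Choose the linear order so that $j$ immediately follows $i$, and rescale so that all the Pl\"ucker coordinates $\Delta$ of $L$ are non-negative. Let $c>0$ be the minimum of $\Delta_{\bar B}/\Delta_B$ over the bases $B$ as above. Let $L'$ be the image of $L$ under the map that replaces $x_j$ by $x_j-c\,x_i$. This replaces each $\Delta_{\bar B}$ by $\Delta_{\bar B}-c\,\Delta_B$ and leaves the other Pl\"ucker coordinates unchanged. So $L'$ is positive, and its bases form a proper subset of the bases of $\M$.

The space $(L')^\perp$ is the image of $L^\perp$ under the map that replaces $y_i$ by $y_i+c\,y_j$. We may therefore identify $A(L')$ with $A(L)$, with
\[
x'_j=x_j-c\,x_i,\qquad y'_i=y_i+c\,y_j,
\]
and with all other coordinate functions equal. The ideals $\p_T$ for $L$ and $L'$ then coincide, unless $j\in T$ and $i\notin T$. No non-trivial facet set of $\M$ is of this exceptional kind, so (i) follows from Lemma~\ref{lem:orders}(iii).

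If $i\in Z$ and $j\notin Z$, then our map does not affect the projection to $\R^Z$, and it fixes the vectors that vanish on $Z$. Moreover $x'_j\equiv x_j$ and $y'_i\equiv y_i$ modulo $\p_Z$. This proves (ii).
\end{proof}

\subsection{The induction}

Since we have already seen that $R(L)$ is a normal domain, the following statement contains Theorem~\ref{thm:positroid}.

\begin{theorem}\label{thm:strong}
Let $L$ be positive, with connected matroid $\M$ on $n\geq1$ elements.
\begin{enumerate}
\item[(i)] The ring $R(L)$ is generated in degree one and has dimension $n-1$.
\item[(ii)] For every marking $\V$, the module $R(L,\V)$ has depth $n-1$ and Hilbert series $h(\M,\V)/(1-s)^{n-1}$.
\item[(iii)] For all neighbours $i,j$, all $\V\subseteq\F_{ij}$ and all $Z\in\F_{ij}\setminus\V$, the last map in \eqref{eq:left} is surjective.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $n$, and for fixed $n$ on the number of bases. The case $n=1$ is trivial, so let $n\geq2$ and write $R=R(L)$.

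Take $\V$ and $Z$ as in (iii). By induction, $Q(\V,Z)$ has depth $n-2$ over $R(L|Z)\otimes R(L/Z)$. By induction and \eqref{eq:flip},
\begin{equation}\label{eq:HQ}
\Hilb Q(\V,Z)=\frac{h(\M,\V)-h(\M,\V\cup\{Z\})}{(1-s)^{n-1}}.
\end{equation}

\smallskip
\emph{Step 1: surjectivity for one pair of neighbours.}
Let $i$, $j$ and $L'$ be as in Lemma~\ref{lem:bridge}, and let $\M'$ be the matroid of $L'$. For $\V\subseteq\F_{ij}$ we have $R(L',\V)\subseteq R(L,\V)$. We claim that $R(L')$ is generated in degree one, and that $\rho_Z$ maps $R(L',\V)$ onto $Q(\V,Z)$ for every $Z\in\F_{ij}\setminus\V$.

For $Z\in\F_{ij}$, the minors $\M'|Z=\M|Z$ and $\M'/Z=\M/Z$ are connected. If $\M'$ is connected, then the members of $\F_{ij}$ are facet sets of $\M'$, and the claim holds by induction.

If $\M'$ is disconnected, then its components must be $Z$ and $E\setminus Z$. This determines $Z$, so $\F_{ij}=\{Z\}$ and $\V=\varnothing$. By Lemma~\ref{lem:restrict}, $\rho_Z$ is an isomorphism from $R(L')$ to $R(L|Z)\otimes R(L/Z)$. The latter ring is generated in degree one by induction, so the claim holds in this case too.

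\smallskip
\emph{Step 2: the ring $R$.}
Keep the same $i$ and $j$. Write $\F_{ij}=\{Z_1,\dots,Z_\ell\}$ and $\V_a=\{Z_1,\dots,Z_a\}$, and put $p=x_iy_j$. Since $\F'_{ji}=\varnothing$, Proposition~\ref{prop:divide} gives a filtration
\[
R=R(L,\V_0)\supseteq R(L,\V_1)\supseteq\dots\supseteq R(L,\V_\ell)=pR.
\]
In particular $p\in R_1$. By Step~1, the successive quotients are the modules $Q(\V_{a-1},Z_a)$, and each of them is covered by elements of $R(L')$. Hence $R=R(L')+pR$. So $R=R(L')[p]$ is generated in degree one.

Summing \eqref{eq:HQ} along the filtration and using Proposition~\ref{prop:sides}, we find
\[
(1-s)\Hilb R=\frac{h_\M-h(\M,\F_{ij})}{(1-s)^{n-1}}=\frac{(1-s)\,h_\M}{(1-s)^{n-1}}.
\]
Thus $R$ has the required Hilbert series, and $\dim R=n-1$ by (G4).

By Step~1, each map $R\to R(L|Z_a)\otimes R(L/Z_a)$ is surjective. So the quotients in the filtration have depth $n-2$ over $R$. Hence $R/pR$ has depth at least $n-2$. Since $p$ is a non-zero element of the domain $R$, it follows that $R$ has depth $n-1$. We have proved (i), and also (ii) for $\V=\varnothing$.

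\smallskip
\emph{Step 3: all pairs of neighbours.}
For any marking $\V$, define the power series
\[
\delta(\V):=\frac{h(\M,\V)}{(1-s)^{n-1}}-\Hilb R(L,\V).
\]
By \eqref{eq:HQ}, the difference $\delta(\V)-\delta(\V\cup\{Z\})$ is the Hilbert series of the cokernel of the last map in \eqref{eq:left}. So $\delta$ decreases coefficient-wise when the marking grows.

Now let $i,j$ be arbitrary neighbours. Propositions~\ref{prop:sides} and~\ref{prop:divide} give $\delta(\F_{ij})=s\,\delta(\F'_{ji})$, and the same holds with $i$ and $j$ exchanged. For $\V\subseteq\F_{ij}$, we therefore have
\[
0=\delta(\varnothing)\succeq\delta(\V)\succeq\delta(\F_{ij})=s\,\delta(\F'_{ji})\succeq s\,\delta(\F_{ji})=s^2\,\delta(\F'_{ij})\succeq s^2\,\delta(\F_{ij}).
\]
The inequality $\delta(\F_{ij})\succeq s^2\delta(\F_{ij})$ implies $\delta(\F_{ij})\succeq0$, by induction on the degree. Hence $\delta(\V)=0$ for every marking. This gives the Hilbert series in (ii). It also shows that all the cokernels vanish, which is (iii).

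\smallskip
\emph{Step 4: depth.}
By (iii), each $Q(\V,Z)$ has depth $n-2$ over $R$, and $R(L,\V\cup\{Z\})$ is the kernel of a surjection $R(L,\V)\to Q(\V,Z)$. Starting from Step~2 and adding one facet set at a time, we see that every $R(L,\V)$ has depth $n-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:positroid}]
Let $L$ be a totally non-negative realization of $\M$, and write $R=R(L)$. Since $R$ is Cohen--Macaulay and generated in degree one, its quotient by $n-1$ general linear forms has Hilbert series $h_\M$.

(i) The standard monomials of this quotient, for any term order, form a set closed under taking divisors, in $\dim R_1-n+1$ variables. It remains to show that $\dim R_1=\dim\Pi_\M$.

Identify $A(L)_1$ with $\operatorname{Hom}(L,\R^E/L)$, the tangent space of the Grassmannian at $L$. In the coordinates of a basis $B$, the coefficient of $x_by_c$ is, up to sign, the derivative of $\Delta_{B'}/\Delta_B$, where $B'=(B\setminus\{b\})\cup\{c\}$. The weight $m=\e_b-\e_c$ satisfies $m(T)\geq0$ for all $T$ tight at $B$ if and only if $B'$ is a basis. A non-basis that is not of the form $B'$ has rank at most $\rk(\M)-2$, so its Pl\"ucker coordinate vanishes to second order at $L$.

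By \eqref{eq:weights}, the space $R_1$ is therefore the Zariski tangent space at $L$ of the scheme defined by the Pl\"ucker coordinates of the non-bases. By \cite[Section~5]{KLS13}, this scheme is $\Pi_\M$, and $L$ lies in the open positroid variety, which is smooth and dense in $\Pi_\M$.

(ii) There is a sequence of connected matroids from $\M$ to $\N$, each obtained from the previous one by removing one element \cite[Section~4.3]{Oxl11}. So we may assume that $\N$ is $\M/e$ or $\M\setminus e$. Then $\{e\}$ or $E\setminus\{e\}$, respectively, is a facet set. Theorem~\ref{thm:strong}(iii) gives a surjection from $R$ to the ring of the corresponding realization of $\N$. Its kernel contains the non-zero element $x_ey_e\in R_1$, by Lemma~\ref{lem:orders}(i). Thus $R/(x_ey_e)$ surjects onto the ring of $\N$, and both are Cohen--Macaulay of dimension $n-2$. Taking quotients by $n-2$ general linear forms gives $h_\N\preceq h_\M$.
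\end{proof}

\section{Transversal matroids and gammoids}\label{sec:transversal}

\subsection{Subdivisions indexed by forests}

Let $A_1,\dots,A_r$ present a connected transversal matroid $\M$ of rank $r$ on $n\geq2$ elements. We recall the subdivision of $\Pol(\M)$ studied in \cite{FR15}; see also \cite[Section~4.4]{FMP26}.

Put $\Delta_A=\operatorname{conv}\{\e_e:e\in A\}$ and $Y=\Delta_{A_1}+\dots+\Delta_{A_r}$. Fix a fine mixed subdivision of $Y$, as in \cite[Section~14]{Pos09}. Its cells have the form
\[
Y_F=\Delta_{F_1}+\dots+\Delta_{F_r},\qquad\varnothing\neq F_a\subseteq A_a,
\]
where the bipartite graph $F$ on $[r]\sqcup E$ that joins $a$ to the elements of $F_a$ is a forest. Let $c(F)$ be its number of components, and put $d(F)=(|F_a|-1)_{a\in[r]}$. The cell $Y_F$ is unimodularly equivalent to the product of the simplices $\Delta_{F_a}$, and it has dimension $|d(F)|=n-c(F)$. For positive integers $k_a$, the same forests index a subdivision of $\sum_ak_a\Delta_{A_a}$.

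Let $\mathcal T$ be the set of forests that index interior cells. Let $\mathcal T^+$ be the set of those $F\in\mathcal T$ with $|F_a|\geq2$ for every $a$.

\begin{proposition}\label{prop:forests}
Intersecting the cells $Y_F$ with the faces of $[0,1]^E$ gives a series-parallel subdivision of $\Pol(\M)$, and
\[
h_\M(s)=\sum_{F\in\mathcal T^+}(s-1)^{c(F)-1}.
\]
\end{proposition}

\begin{proof}
By the integrality of bipartite matching polytopes, $Y\cap[0,1]^E=\Pol(\M)$. Likewise, $Y_F\cap[0,1]^E$ is either empty or the base polytope of the transversal matroid $\M_F$ presented by $F_1,\dots,F_r$. Since $\M$ is connected, $\Pol(\M)^\circ=Y^\circ\cap(0,1)^E$.

Let $F\in\mathcal T$. No element $e\in E$ is isolated in $F$, since otherwise $Y_F$ would lie in the boundary hyperplane $z_e=0$. If some $F_a$ is a singleton $\{e\}$, then $z_e\geq1$ on $Y_F$, so $Y_F$ misses the open cube.

Suppose instead that $F\in\mathcal T^+$. Root each component of $F$ at an element of $E$, and add its sets $F_a$ in order of distance from the root. The first set presents a rank-one uniform matroid. Each later set consists of one old element $e$ and some new elements. Adding it amounts to a series extension at $e$, followed by parallel extensions at the new element. So $\M_F$ is a direct sum of $c(F)$ series-parallel matroids, each on at least two elements. Its polytope has the same dimension as $Y_F$ and meets the open cube, whence $\Pol(\M_F)^\circ=Y_F^\circ\cap(0,1)^E$.

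The interior cells are therefore the polytopes $\Pol(\M_F)$ with $F\in\mathcal T^+$, and the formula follows from (G1)--(G3). Every other cell is a face of one of these. A face of a base polytope comes from a direct sum of minors, and minors of series-parallel matroids are direct sums of series-parallel matroids.
\end{proof}

\subsection{The interior polynomial}

Let $\mathcal D$ be the set of $m\in\Z^r_{\geq0}$ such that $\sum_{a\in I}m_a\leq|A_I|-1$ for all non-empty $I\subseteq[r]$. We use two known facts. First, Postnikov's formula \cite[Theorem~11.3]{Pos09}, applied to the sets $E,A_1,\dots,A_r$, states that
\[
\#\Big(\Z^E\cap\sum_ak_a\Delta_{A_a}\Big)=\sum_{m\in\mathcal D}\ \prod_a\binom{k_a+m_a-1}{m_a}.
\]
Second, the vectors in $\mathcal D$ with coordinate sum $n-1$, called hypertrees, are the bases of a polymatroid \cite[Section~4]{Kal13}. The set $\mathcal H+\one$ consists of the hypertrees with positive coordinates. So $\mathcal H$ inherits the exchange property: if $b,b'\in\mathcal H$ and $b'_{a'}>b_{a'}$, then there is an index $a$ with $b'_a<b_a$ and $b-\e_a+\e_{a'}\in\mathcal H$.

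\begin{proof}[Proof of Theorem~\ref{thm:transversal}]
By (G2), we may assume that $\M$ is the transversal matroid. We count the same lattice points by inclusion--exclusion over the interior cells, and obtain
\[
\sum_{F\in\mathcal T}(-1)^{c(F)-1}\prod_a\binom{k_a+d(F)_a}{d(F)_a}.
\]
We have $\binom{k+d}{d}=\sum_{m=0}^d\binom{k+m-1}{m}$, and the polynomials $\binom{k+m-1}{m}$ in $k$ are linearly independent. Comparing with Postnikov's formula, we find that for every $m\in\Z^r_{\geq 0}$,
\begin{equation}\label{eq:euler}
\sum_{\substack{F\in\mathcal T\\ d(F)\geq m}}(-1)^{c(F)-1}=\begin{cases}1&\text{if }m\in\mathcal D,\\0&\text{otherwise.}\end{cases}
\end{equation}

Put $D=n-r-1$ and $\mathcal I=\{m\in\Z_{\geq0}^r:m+\one\in\mathcal D\}$. For $F\in\mathcal T^+$ put $b(F)=d(F)-\one$, so that $|b(F)|=D-c(F)+1$. For any $b\in\Z_{\geq0}^r$, a geometric sum in each coordinate gives
\begin{equation}\label{eq:box}
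\sum_{0\leq m\leq b}(1-s)^{|b|-|m|}\,s^{|\supp m|}=1.
\end{equation}
Multiply the term of $F$ in Proposition~\ref{prop:forests} by the left side of \eqref{eq:box} with $b=b(F)$. Exchanging the sums and applying \eqref{eq:euler} to $m+\one$, we get
\begin{equation}\label{eq:sumI}
h_\M(s)=\sum_{m\in\mathcal I}(1-s)^{D-|m|}\,s^{|\supp m|}.
\end{equation}

Every $m\in\mathcal I$ lies below some member of $\mathcal H$. Indeed, \eqref{eq:euler} provides a forest $F$ with $b(F)\geq m$. This forest is contained in a spanning tree $F'$ that indexes a maximal cell, and then $m\leq b(F')\in\mathcal H$. Conversely, every non-negative integer vector below a member of $\mathcal H$ lies in $\mathcal I$.

Assign each $m\in\mathcal I$ to the lexicographically largest $b\in\mathcal H$ with $b\geq m$. We claim that a vector $m\leq b$ is assigned to $b$ if and only if $m_a=b_a$ for every inactive index $a$ of $b$. If $a$ is inactive and $m_a<b_a$, then some $b-\e_a+\e_{a'}\in\mathcal H$ with $a'<a$ is lexicographically larger than $b$ and still lies above $m$. Conversely, suppose that $b'\in\mathcal H$ lies above $m$ and is lexicographically larger than $b$. Let $a'$ be the first index at which $b$ and $b'$ differ. The exchange property gives an index $a>a'$ that is inactive for $b$ and has $m_a\leq b'_a<b_a$. This proves the claim.

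Now sum the terms of \eqref{eq:sumI} over the vectors assigned to a fixed $b$. Each inactive index has $b_a>0$ and contributes a factor $s$. The other indices contribute $1$, by \eqref{eq:box}. The total is $s^{\iota(b)}$.
\end{proof}

\begin{example}
For $\U_{r,n}$, take $A_a=E$ for all $a$. Then $\mathcal H$ contains every non-negative integer vector with sum $n-r-1$, and $\iota(b)$ counts the indices $a>1$ with $b_a>0$. This gives
\begin{equation}\label{eq:uniform}
h_{\U_{r,n}}(s)=\sum_{p\geq0}\binom{r-1}{p}\binom{n-r-1}{p}s^p.
\end{equation}
\end{example}

\begin{remark}
Let $G$ be a connected bipartite graph with colour classes $V$ and $W$. Let $\M$ be the transversal matroid on $V\sqcup W$ presented by the closed neighbourhoods of the vertices in $V$. Then $\mathcal H$ is the set of hypertrees of $G$ on the side $V$. Exchanging $V$ and $W$ gives the dual matroid. So Theorem~\ref{thm:transversal} recovers the result of K\'alm\'an and Postnikov \cite{KP17} that the two sides of $G$ have the same interior polynomial.
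\end{remark}

\subsection{A counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The components of a transversal matroid $\N$ are transversal. Taking products of the subdivisions in Proposition~\ref{prop:forests}, we get a series-parallel subdivision of $\Pol(\N)$. The polytope of a contraction $\N/X$ is a translate of a face of $\Pol(\N)$, so it inherits a series-parallel subdivision. This proves the first assertion.

Let $m\geq4$. Let $E$ be the union of disjoint pairs $P_1,\dots,P_m$, and let $X$ be a further set of $m-3$ elements. Let $\N$ be the transversal matroid presented by
\[
P_1\cup X,\ \dots,\ P_m\cup X,\ E\cup X,
\]
and put $\M_m=\N/X$. This is a gammoid of rank $4$ on $n=2m$ elements. A $4$-subset of $E$ is a basis if and only if it is a partial transversal of $P_1,\dots,P_m,E$. So the non-bases are exactly the $\binom m2$ sets $H=P_a\cup P_b$ with $a\neq b$, and these sets are circuit-hyperplanes.

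The polytope $\Pol(\M_m)$ is cut out of $\Pol(\U_{4,n})$ by the inequalities $z(H)\leq3$. The barycentre of $\Pol(\U_{4,n})$ satisfies all of them strictly, so $\M_m$ is connected. Inside $\Pol(\U_{4,n})^\circ$, the regions $z(H)\geq3$ are pairwise disjoint, because for $H\neq H'$ we have
\[
z(H)+z(H')=z(H\cup H')+z(H\cap H')<4+2.
\]
The part of $\Pol(\U_{4,n})$ with $z(H)\geq3$ is the polytope of a $5$-element circuit in which one element is replaced by the parallel class $E\setminus H$. This matroid is series-parallel. The wall $z(H)=3$ is the polytope of $\U_{3,4}\oplus\U_{1,n-4}$. By (G1), we get
\[
g_{\U_{4,n}}=g_{\M_m}+\binom m2(t+t^2),
\]
a special case of the formula for sparse paving matroids in \cite{FSch24}. Together with \eqref{eq:uniform}, this gives
\[
h_{\M_m}(s)=1+\left(3(2m-5)-\binom m2\right)s+3\binom{2m-5}{2}s^2+\binom{2m-5}{3}s^3.
\]
For $m=11$ the linear coefficient is $51-55=-4$, and the next two coefficients are $408$ and $680$.
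\end{proof}

\begin{remark}
The matroid $\M_m$ is realized by $m$ concurrent lines in $\mathbb P^3$ with two points on each. Its linear coefficient is a naive dimension count: $3(n-5)$ parameters for $n$ points up to projective equivalence, minus one for each coplanarity. The count becomes negative because these conditions are highly dependent. For positroids, Corollary~\ref{cor:positroid}(i) says that the linear coefficient is the true dimension of the positroid variety modulo the torus. This should be compared with Ford's theorem that positroid varieties have the expected codimension \cite{For15}.
\end{remark}

\begin{remark}
The failure is not confined to the linear coefficient. Gammoids are closed under $2$-sums, since a $2$-sum is a contraction of a series connection, and series connections of transversal matroids are transversal. Taking $2$-sums of $\M_m$ with $m$ copies of $\U_{2,4}$ multiplies $h_{\M_m}$ by $(1+s)^m$. For fixed $p\geq1$, the coefficient of $s^p$ in the product is
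\[
-\frac{m^{p+1}}{2(p-1)!}+O(m^p).
\]
So for every $k$ there is a connected matroid with a series-parallel subdivision for which the coefficients of $s,s^2,\dots,s^k$ in $h_\M$ are all negative.
\end{remark}

\end{document}
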